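\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hk}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Pointwise convergence along polynomial cubes]{Pointwise convergence along polynomial cubes for non-commuting measure preserving systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,T_2,T_3$ be invertible measure preserving transformations of a probability space, with no commutation assumed, and let $p_1,p_2,q_1,q_2$ be nonconstant integer polynomials. We show that for bounded functions the averages
$$\frac1{N^2}\sum_{n,m=1}^N f_1(T_1^{q_1(n)}x)\,f_2(T_2^{q_2(m)}x)\,f_3(T_3^{p_1(n)+p_2(m)}x)$$
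converge a.e.\ if $q_1$ and $q_2$ are linear, and for all $q_1,q_2$ if $T_3$ is ergodic. A version in every dimension extends the theorem of Chu and Frantzikinakis on linear cubes. For weakly mixing systems it applies to all choices of the polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Assani \cite{A1} proved that for any three measure preserving transformations of a probability space $(X,\mathcal B,\mu)$ and any bounded functions, the averages
$$\frac1{N^2}\sum_{n,m=1}^N f_1(T_1^nx)f_2(T_2^mx)f_3(T_3^{n+m}x)$$
converge a.e. He also treated cubes of any dimension for weakly mixing transformations \cite{A1} and for a single transformation \cite{A2}. For a single transformation, norm convergence is due to Bergelson \cite{Be} and to Host and Kra \cite{HK}. Chu and Frantzikinakis \cite{CF} then proved pointwise convergence along cubes of any dimension for arbitrary transformations. They also allowed iterates $m+p_i(n)$ of degree $d$, with $m\le N$ and $n\le b(N)=o(N^{1/d})$. In all these results the exponents essentially fill an interval.

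We consider cubes with polynomial edges. The exponents can now be very sparse: $n^3+m^3$ takes at most $N^2$ values in an interval of length $2N^3$. The known pointwise theorems for sparse polynomial times concern one function \cite{Bo1,Bo2,BMSW}, or commuting transformations and polynomials of distinct degrees \cite{KMT,KMPWW}. Recently Fornal and Krause \cite{FK} treated two powers of one transformation along $n^2+m^2$. None of these results applies to the averages below.

Throughout, $(X,\mathcal B,\mu)$ is a Lebesgue probability space, transformations are invertible and preserve $\mu$, and polynomials have integer coefficients. We write $[N]=\{1,\dots,N\}$, $e(t)=e^{2\pi it}$, and $\E$ for an average over a finite set.

\begin{theorem}\label{t1}
Let $T_1,T_2,T_3$ be transformations, which need not commute, and let $p_1,p_2,q_1,q_2$ be nonconstant polynomials. Assume that $q_1$ and $q_2$ have degree one, or that $T_3$ is ergodic. Then for all bounded $f_1,f_2,f_3$ the averages
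\begin{equation}\label{three}
\frac1{N^2}\sum_{n,m=1}^N f_1(T_1^{q_1(n)}x)\,f_2(T_2^{q_2(m)}x)\,f_3(T_3^{p_1(n)+p_2(m)}x)
\end{equation}
converge a.e.
\end{theorem}

For higher dimensions, let $\cJ$ be a family of nonempty subsets of $[k]$. To each $J\in\cJ$ attach a transformation $T_J$, a bounded function $f_J$, and an exponent
$$P_J(n)=\sum_{i\in J}p_{J,i}(n_i),\qquad n\in\Z^k,$$
where the $p_{J,i}$ are nonconstant polynomials.

\begin{theorem}\label{t2}
Assume that each $J\in\cJ$ satisfies at least one of the following conditions.
\begin{enumerate}
\item[(a)] One of the polynomials $p_{J,i}$, $i\in J$, has degree one.
\item[(b)] $T_{J'}$ is weakly mixing for every $J'\in\cJ$ that strictly contains $J$.
\end{enumerate}
Then the averages
\begin{equation}\label{cube}
\frac1{N^k}\sum_{n\in[N]^k}\ \prod_{J\in\cJ}f_J(T_J^{P_J(n)}x)
\end{equation}
converge a.e. If all the exponents $P_J(n)$, $n\in\N^k$, are nonnegative, the transformations need not be invertible.
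\end{theorem}

Condition (b) is vacuous when $J$ is maximal in $\cJ$, so the polynomials on such a face are always arbitrary. The theorem of \cite{CF} on cubes is the case where every $p_{J,i}(n)$ equals $n$.

Both theorems rest on a uniform estimate. Here $\hk{\cdot}_k$ denotes the Host--Kra seminorm.

\begin{theorem}\label{t3}
Let $k\ge2$, let $p_1,\dots,p_k$ be nonconstant polynomials, and let $f$ be bounded with $\hk f_k=0$ for the transformation $T$. Then for a.e.\ $x$
$$\lim_{N\to\infty}\ \sup_{b_1,\dots,b_k}\Big|\E_{n\in[N]^k}\,b_1(n)\cdots b_k(n)\,f(T^{p_1(n_1)+\dots+p_k(n_k)}x)\Big|=0,$$
where $b_i$ runs over all functions bounded by $1$ that do not depend on $n_i$.
\end{theorem}

We record three consequences. The second is the polynomial form of Assani's theorem for weakly mixing systems.

\begin{corollary}\label{c1}
If $T_1=T_2=T_3$, the averages \eqref{three} converge a.e.\ for all nonconstant polynomials $p_1,p_2,q_1,q_2$.
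\end{corollary}

\begin{corollary}\label{c2}
If all the $T_J$ are weakly mixing, then for all nonconstant polynomials $p_{J,i}$ the averages \eqref{cube} converge a.e.\ to $\prod_J\int f_J\,d\mu$.
\end{corollary}

\begin{corollary}\label{c3}
Let $T$ be weakly mixing, $A\in\mathcal B$, and $p_1,p_2$ nonconstant polynomials. For a.e.\ $x$ we have, uniformly in $U,V\subset[N]$,
$$\#\{(n,m)\in U\times V:\ T^{p_1(n)+p_2(m)}x\in A\}=\mu(A)|U||V|+o(N^2).$$
\end{corollary}

We do not know whether the alternative hypotheses in Theorem \ref{t1} can both be dropped. On $X\times\R/\Z$ take $T_1=T\times\mathrm{id}$, $T_3(x,t)=(x,t+\theta(x))$, $T_2=T_3^{-1}$, $f_2=f_3=e(t)$ and $q_i=p_i$. Then \eqref{three} reduces to $\E_{n\in[N]}f_1(T^{p_1(n)}x)e(\theta(x)p_1(n))$, with $\theta$ an arbitrary measurable function. So one would need a Wiener--Wintner theorem along polynomial times. Such a theorem is known along the primes \cite{F+}, but to our knowledge it is open along the squares.

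The passage from a uniformity estimate to convergence, through nilsequences, follows \cite{CF}. The main new step is Lemma \ref{dom}, which dominates a polynomial average by a periodic one outside sets of summable measure. The major arc approximation, and the use of a highly composite modulus that grows with the scale, come from Bourgain \cite{Bo1,Bo2}. Our use of Ramanujan sums is related to the $\ell^p$-improving estimates of \cite{HLY}. The passage to a residue class on which a set is well spread is in the spirit of \cite{KLLM,GS}. Lemma \ref{absorb} adapts an argument from \cite[\S11]{GT}.

\section{Proof of Theorem 1}

We first prove Theorem \ref{t3}. The following known facts will be used.

\begin{enumerate}
\item[(F1)] (\cite{HK}, with the ergodic decomposition.) For real bounded $f$, the averages of $\int\prod_{\omega\in\{0,1\}^k}f\circ T^{\omega\cdot h}\,d\mu$ over $h$ in boxes of $\Z^k$ tend to $\hk f_k^{2^k}$ as all the sides tend to infinity. The seminorms increase with $k$. If $T$ is ergodic, $\hk f_2=0$ exactly when $f$ is orthogonal to the eigenfunctions. If $T$ is weakly mixing, $\hk f_k=|\int f\,d\mu|$ for all $k$.
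\item[(F2)] (\cite{Bo1,Bo2}.) For commuting transformations $S_1,S_2$, polynomials $p,q$ and $g\in L^2$, the averages $\E_{n\in[N]}g(S_1^{p(n)}S_2^{q(n)}x)$ converge a.e. The associated maximal operator is bounded on $L^2$.
\item[(F3)] (Weyl's inequality; see \cite[Lemma 1.1.16]{T}.) Let $p$ have degree $d\ge1$ and let $0<\rho<1/2$. If $|\E_{n\in[N]}e(\theta p(n))|\ge\rho$, then $\|q\theta\|_{\R/\Z}\le\rho^{-C}N^{-d}$ for some positive integer $q\le\rho^{-C}$, where $C=C(p)$.
\end{enumerate}

Iterating the maximal inequality in (F2) shows that if $\sum_l\|g_l\|_2<\infty$, then
\begin{equation}\label{max}
\lim_{l\to\infty}\ \sup_N\ \E_{n\in[N]^k}|g_l|(T^{p_1(n_1)+\dots+p_k(n_k)}x)=0\quad\text{a.e.}
\end{equation}

For a finitely supported signed measure $m$ on $\Z$ and a function $F$ from $X$ to a Hilbert space, put
$$mF(x)=\sum_um(u)F(T^ux),\qquad \hat m(\theta)=\sum_um(u)e(\theta u).$$
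By the spectral theorem, $\|mF\|_{L^2}\le\sup|\hat m|\cdot\|F\|_{L^2}$. We call $F$ \emph{positive} if it takes values in a finite dimensional real Hilbert space and $0\le\langle F(x),F(y)\rangle\le1$ for all $x,y$. The same word is used for functions on other sets.

In Theorem \ref{t3} we may assume that $f$ is real and $|f|\le1$. For finitely supported probability measures $m_1,\dots,m_k$ define
$$\Box(m_1,\dots,m_k)(x)=\sum_{u^0,u^1\in\Z^k}\ \prod_{i=1}^km_i(u_i^0)m_i(u_i^1)\prod_{\omega\in\{0,1\}^k}f(T^{u_1^{\omega_1}+\dots+u_k^{\omega_k}}x).$$

\begin{lemma}\label{box}
Let $k\ge2$, and fix all the measures except $m_i$. There is a positive $F$ such that $\Box(m_1,\dots,m_k)=\|m_iF\|^2$ for every $m_i$. In particular $\Box$ is convex in $m_i$, and replacing $m_i$ by a probability measure $m_i'\le Cm_i$ multiplies $\Box$ by at most $C^2$.
\end{lemma}

\begin{proof}
Take $i=1$. Let $F(x)$ be the element of $L^2(m_2^{\otimes2}\otimes\dots\otimes m_k^{\otimes2})$ given by
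$$\prod_{\omega_2,\dots,\omega_k\in\{0,1\}}f(T^{u_2^{\omega_2}+\dots+u_k^{\omega_k}}x).$$
Then $\Box=\|m_1F\|^2$. If we sum first over $u_k^0$ and $u_k^1$, we see that $\langle F(x),F(y)\rangle$ is an average of squares of numbers in $[-1,1]$.
\end{proof}

We now introduce periodic models for a polynomial $p$ of degree $d\ge1$. For a rational $\xi$ of denominator $q$, let $S(\xi)=\E_{n\in[q]}e(\xi p(n))$. Put
$$\sigma_q(u)=\#\{n\bmod q:\ p(n)\equiv u \bmod q\}=\sum_{\xi\in\frac1q\Z/\Z}S(\xi)e(-\xi u).$$
This function has mean $1$. We have $S(\xi+\xi')=S(\xi)S(\xi')$ when the denominators are coprime. Also (F3) gives $|S(\xi)|\le Cq^{-c}$ for some $c>0$. For an interval $I\subset\Z$ whose length is a multiple of $W$, define the probability measure
$$\lambda_{W,I}=\sigma_W\mathbf 1_I/|I|.$$
A superscript $i$ indicates that $p=p_i$. Finally set
$$w_s=2^s,\qquad W_s=(w_s!)^{w_s},\qquad M_s=W_s^2,\qquad Q_s=[0,M_s).$$
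An interval is \emph{$s$-admissible} if it has the form $[-aM_s,aM_s)$ with $a\in\N$.

\begin{lemma}\label{per}
Let $k\ge2$ and $\hk f_k=0$. Let $\beta_s$ be the supremum of $\Box(\lambda^1_{W_s,I_1},\dots,\lambda^k_{W_s,I_k})$ over all $s$-admissible intervals $I_1,\dots,I_k$. Then $\beta_s\to0$ a.e.
\end{lemma}

\begin{proof}
For $t\le s$ put $G_{t,s}=\Box(\lambda^1_{W_t,Q_s},\dots,\lambda^k_{W_t,Q_s})$, and write $G_s=G_{s,s}$. Let $\upsilon_s$ be the uniform measure on $Q_s$. Then
$$\hat\lambda_{W_s,Q_s}(\theta)-\hat\lambda_{W_t,Q_s}(\theta)=\sum_{W_s\xi\in\Z,\ W_t\xi\notin\Z}S(\xi)\,\hat\upsilon_s(\theta-\xi).$$
Each $\xi$ here has denominator larger than $w_t$. All but at most one of them satisfy $|\hat\upsilon_s(\theta-\xi)|\le W_s/M_s=1/W_s$. So the sum is $O(2^{-ct})$. Changing one measure at a time and using Lemma \ref{box}, we get
\begin{equation}\label{Gts}
\|G_s-G_{t,s}\|_2\le C2^{-ct}.
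\end{equation}

Since $\sigma_{W_t}\le W_t$, we have $G_{t,s}\le W_t^{2k}\,\Box(\upsilon_s,\dots,\upsilon_s)$. The integral of $\Box(\upsilon_s,\dots,\upsilon_s)$ is an average of the correlations in (F1) with Fej\'er weights. Such an average is a convex combination of averages over boxes, and the boxes with a side of bounded length have total weight $o(1)$. So the integral tends to $0$ as $s\to\infty$. As $0\le G_{t,s}\le1$ and $t$ is arbitrary, \eqref{Gts} gives $\|G_s\|_2\to0$.

Fix $s$-admissible intervals $I_1,\dots,I_k$. For $t\le s$ put
$$A_tG=\E_{v_1\in I_1\cap M_t\Z}\cdots\E_{v_k\in I_k\cap M_t\Z}\ G\circ T^{v_1+\dots+v_k}.$$
The measure $\lambda^i_{W_s,I_i}$ is the average of the translates of $\lambda^i_{W_s,Q_s}$ by the elements of $I_i\cap M_s\Z$. Convexity in each variable therefore gives
$$\Box(\lambda^1_{W_s,I_1},\dots,\lambda^k_{W_s,I_k})\le A_sG_s.$$
In the same way, $G_{t,t+1}$ is at most the average of $G_t\circ T^{v_1+\dots+v_k}$ over $v_i\in Q_{t+1}\cap M_t\Z$. Thus, with $\Delta_t=|G_{t+1}-G_{t,t+1}|$,
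$$A_{t+1}G_{t+1}\le A_tG_t+A_{t+1}\Delta_t\qquad(t<s).$$
Let $\cM_t$ be the $k$-th iterate of the two-sided ergodic maximal operator of $T^{M_t}$. Its norm on $L^2$ is bounded independently of $t$. Summing the last inequalities, we obtain
$$\sup_{s\ge t}\beta_s\le\cM_tG_t+\sum_{r\ge t}\cM_{r+1}\Delta_r.$$
By \eqref{Gts}, the $L^2$ norm of the right side is at most $C\|G_t\|_2+C2^{-ct}$, which tends to $0$.
\end{proof}

In the next two lemmas $p$ is fixed and $N=2^j$ is large. Constants, and the rates in $o(1)$, depend only on $p$ unless we say otherwise. Define $s$ by $8^s\le j<8^{s+1}$, and write $w=w_s$ and $W=W_s$. Thus
$$w^3\le j<8w^3,\qquad W=N^{o(1)}.$$
Put $D=\lfloor N^{d-1/4}\rfloor$. With $n$ uniform in $[N]$ and $h$ independent and uniform in $[D]$, let $\nu_j$ be the law of $p(n)$ and let $\kappa$ be the law of $p(n)+h$. Let $I_j$ be the smallest $s$-admissible interval containing the support of $\kappa$. Then $|I_j|\le CN^d$. Put $\lambda_j=\lambda_{W,I_j}$.

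By (F3) we can fix an integer $K=K(p)\ge3$ such that, with $R=w^K$,
\begin{equation}\label{weyl}
|\hat\nu_j(\theta)|\ge j^{-2}\ \Longrightarrow\ \|q\theta\|_{\R/\Z}\le RN^{-d}\ \text{ for some }1\le q\le R.
\end{equation}

\begin{lemma}\label{arcs}
Let $\Xi\subset\mathbb Q/\Z$ contain all fractions of denominator at most $R$, and none of denominator larger than $N^{1/100}$. Then
$$\sup_\theta\Big|\hat\nu_j(\theta)-\sum_{\xi\in\Xi}S(\xi)\hat\kappa(\theta-\xi)\Big|\le Cj^{-2}.$$
\end{lemma}

\begin{proof}
At most one $\xi\in\Xi$ lies within $N^{-d+1/3}$ of $\theta$. For the other $\xi$, the average over $h$ gives $|\hat\kappa(\theta-\xi)|\le CN^{-1/12}$. Since $|\Xi|\le N^{1/50}$, their total is negligible. If no $\xi$ is that close to $\theta$, we conclude by \eqref{weyl}.

Otherwise $\theta=\xi+\beta$ with $|\beta|\le N^{-d+1/3}$. Let $q$ be the denominator of $\xi$. On a block of $q$ consecutive values of $n$, the phase $\beta p(n)$ varies by $O(qN^{-2/3})$. Hence
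$$\hat\nu_j(\theta)=S(\xi)\hat\nu_j(\beta)+O(N^{-1/2}).$$
Now $\hat\kappa(\beta)=\hat\nu_j(\beta)\,\E_{h\in[D]}e(\beta h)$. If $|\beta|\le RN^{-d}$, the second factor is $1+O(RN^{-1/4})$. If $|\beta|>RN^{-d}$, then $|\hat\nu_j(\beta)|<j^{-2}$ by \eqref{weyl}. In both cases $\hat\kappa(\beta)=\hat\nu_j(\beta)+O(j^{-2})$.
\end{proof}

The error $\nu_jF-\lambda_jF$ need not be small outside sets of summable measure. For positive $F$, however, we have a one-sided comparison.

\begin{lemma}\label{dom}
For each $\delta\in(0,1)$ there are $\varepsilon>0$ and $j_0$, depending only on $\delta$ and $p$, such that for all $j\ge j_0$ and every measurable positive $F$,
$$\mu\{x:\ \|\nu_jF(x)\|\ge\delta,\ \|\lambda_jF(x)\|\le\varepsilon\}\le j^{-2}.$$
\end{lemma}

\begin{proof}
Suppose that this set has measure larger than $j^{-2}$. We will bound $\varepsilon$ from below.

\smallskip
\noindent\emph{Step 1: a signed model.}
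Let $\cP$ be the set of primes in $(w,R]$. By Mertens' theorem, $\prod_{\ell\in\cP}(1+1/\ell)\le C$. For $\ell\in\cP$, let $m_\ell$ be the largest power of $\ell$ not exceeding $R$. Since $w$ is large, $p'$ has at most $d$ roots modulo $\ell$, and for $\ell\nmid a$
\begin{equation}\label{weil}
|S(a/\ell)|\le d\,\ell^{-1/2},\qquad |S(a/\ell^b)|\le d/\ell\quad(b\ge2).
\end{equation}
The first inequality is Weil's bound. For the second, write $n=n_0+\ell^{b-1}t$; the sum over $t$ vanishes unless $\ell\mid p'(n_0)$. By Hensel's lemma we also have
\begin{equation}\label{hensel}
\sigma_{m_\ell}\le d+\rho_\ell,
\end{equation}
where $\rho_\ell(u)$ counts the solutions of $p(n)\equiv u \bmod m_\ell$ with $\ell\mid p'(n)$. The mean of $\rho_\ell$ is at most $d/\ell$.

For $U\subset\cP$ put $m_U=\prod_{\ell\in U}m_\ell$. Let $\Xi_U$ be the set of fractions whose denominator divides $m_U$ and is divisible by every $\ell\in U$. Define
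$$\chi_U(u)=\prod_{\ell\in U}(\sigma_{m_\ell}(u)-1)=\sum_{\xi\in\Xi_U}S(\xi)e(-\xi u),\qquad \tau=\sigma_W\sum_{|U|\le K}\chi_U .$$
Then $\tau(u)=\sum_{\xi\in\Xi}S(\xi)e(-\xi u)$, where $\Xi=\frac1W\Z+\bigcup_{|U|\le K}\Xi_U$. An integer $q\le R$ has at most $K$ prime factors larger than $w$, and the remaining part of $q$ divides $W$. So Lemma \ref{arcs} applies to $\Xi$ and gives $\|\nu_jF-(\kappa\tau)F\|_{L^2}\le Cj^{-2}$. By Chebyshev's inequality there is a set $E$, of measure at least $j^{-2}-Cj^{-3}\ge w^{-7}$, on which
\begin{equation}\label{E}
\|\nu_jF\|\ge\delta,\qquad\|\lambda_jF\|\le\varepsilon,\qquad\|\nu_jF-(\kappa\tau)F\|\le j^{-1/2}.
\end{equation}

We will repeatedly use the following remark. Suppose that $\Psi(u)=\sum c_\xi e(\xi u)$ has rational frequencies with denominators $N^{o(1)}$, and that $\sum|c_\xi|=N^{o(1)}$. Then, uniformly in $a\in\Z$,
\begin{equation}\label{mean}
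\E_{h\in[D]}\Psi(a+h)=c_0+o(1),\qquad\text{and so}\qquad\sum\kappa\Psi=c_0+o(1).
\end{equation}

\smallskip
\noindent\emph{Step 2: a well spread set of visits to $E$.}
Let $L=R^{20K}$. By invariance of $\mu$, there is a point $x$ such that $Y_0=\{y\in W\cdot[L]:T^yx\in E\}$ has at least $w^{-7}L$ elements. Choose $V\subset\cP$ with $|V|\le16K$, and a residue class $a$ modulo $m_V$, so as to maximize
$$|Y_0\cap(a+m_V\Z)|\ m_V\ w^{-|V|/(2K)}.$$
The choice $V=\emptyset$ shows that the maximum is at least $w^{-7}L$. It is at most $2Lw^{-|V|/(2K)}$, because $m_V\le L$ and $m_V$ is coprime to $W$. Hence $|V|\le15K$, and the set $Y=Y_0\cap(a+m_V\Z)$ satisfies $|Y|\ge w^{-7}L/m_V\ge R^{4K}$. By maximality, for $U\subset\cP\setminus V$ with $|U|\le K$,
\begin{equation}\label{spread}
\text{each class modulo $m_U$ contains at most $w^{1/2}|Y|/m_U$ elements of $Y$.}
\end{equation}
Moving $x$ along its orbit and translating $Y$, we may assume that $0\in Y$. Then $Y\subset Wm_V\Z$, the diameter of $Y$ is at most $WL$, and $T^yx\in E$ for all $y\in Y$.

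\smallskip
\noindent\emph{Step 3: a Fourier estimate on $Y$.}
Let $G$ be a positive function on $Y$, and put $\hat G(\xi)=\E_{y\in Y}G(y)e(\xi y)$. Let $\Xi'$ be the union of the $\Xi_U$ with $U\subset\cP\setminus V$ and $|U|\le K$. We claim that
\begin{equation}\label{A}
\sum_{\xi\in\Xi'}|S(\xi)|^2\|\hat G(\xi)\|^2\le C\|\hat G(0)\|^2+o(1).
\end{equation}
Write $q_U=\prod_{\ell\in U}\ell$. The fractions with denominator exactly $q_U$ satisfy $|S(\xi)|^2\le C/q_U$ by \eqref{weil}. The sum of $e(\xi t)$ over these fractions is a Ramanujan sum, of modulus at most $\gcd(q_U,t)$. Since $G$ is positive, the squarefree denominators contribute at most
$$C\,\E_{y,y'\in Y}\ \langle G(y),G(y')\rangle\sum_U\frac{\gcd(q_U,y-y')}{q_U}.$$
The diagonal $y=y'$ gives at most $CR^K/|Y|=o(1)$. If $y\ne y'$, then $|y-y'|/W$ is a positive integer at most $L=w^{20K^2}$. So at most $20K^2$ primes of $\cP$ divide $y-y'$, and the inner sum is at most $2^{20K^2}\prod_{\ell\in\cP}(1+1/\ell)\le C$. Since $\E_{y,y'}\langle G(y),G(y')\rangle=\|\hat G(0)\|^2$, this gives the first term in \eqref{A}.

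If $\xi\in\Xi_U$ has a denominator that is not squarefree, then $|S(\xi)|^2\le C/(wq_U)$ by \eqref{weil}. Moreover, by \eqref{spread},
$$\sum_{m_U\xi\in\Z}\|\hat G(\xi)\|^2=m_U\,\E_{y,y'\in Y}\langle G(y),G(y')\rangle\mathbf 1_{y\equiv y'\bmod m_U}\le w^{1/2}.$$
So these fractions contribute at most $Cw^{-1/2}\sum_U1/q_U=o(1)$. This proves \eqref{A}.

\smallskip
\noindent\emph{Step 4: a bilinear estimate.}
Put $\varrho=\sigma_W\prod_{\ell\in V}(\sigma_{m_\ell}+1)$. This function has mean $2^{|V|}\le C$. Let $G$ be as in Step 3, and let $\Phi$ map $\Z$ to the unit ball of the same Hilbert space. We claim that
\begin{equation}\label{B}
\Big|\E_{y\in Y}\Big\langle G(y),\sum_u\kappa(u)\tau(u)\Phi(y+u)\Big\rangle\Big|
\le C\|\hat G(0)\|\Big(\sum\kappa\varrho\,\|\Phi\|^2\Big)^{1/2}+o(1).
\end{equation}
Substitute $z=y+u$. We may replace $\kappa(z-y)$ by $\kappa(z)$, at a cost of at most $2WL\|\tau\|_\infty/D=o(1)$. Since $Wm_V$ divides $y$,
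$$\tau(z-y)=\sigma_W(z)\sum_{V'\subset V}\chi_{V'}(z)\sum_{\substack{U\subset\cP\setminus V\\|U|\le K-|V'|}}\chi_U(z-y).$$
Up to $o(1)$, the expression inside the absolute value in \eqref{B} is therefore
$$\sum_{V'\subset V}\sum_z\kappa(z)\sigma_W(z)\chi_{V'}(z)\,\langle H_{V'}(z),\Phi(z)\rangle,$$
where $H_{V'}(z)$ is the sum of $S(\xi)e(-\xi z)\hat G(\xi)$ over a subset of $\Xi'$. There are boundedly many sets $V'$, and $\sigma_W|\chi_{V'}|\le\varrho$. The functions $\varrho$ and $\|H_{V'}\|^2$ have coprime periods. So \eqref{mean}, Parseval's identity and \eqref{A} give
$$\sum\kappa\varrho\,\|H_{V'}\|^2\le C\|\hat G(0)\|^2+o(1),\qquad\sum\kappa\varrho\le C.$$
Now \eqref{B} follows from the Cauchy--Schwarz inequality.

\smallskip
\noindent\emph{Step 5: two applications of \eqref{B}.}
Take $\Phi(z)=F(T^zx)$ and $G(y)=\nu_jF(T^yx)$. The function $G$ is positive because $F$ is. Put $g=\hat G(0)$. By \eqref{E} and \eqref{B},
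$$\delta^2\le\E_{y\in Y}\|G(y)\|^2\le C\|g\|+o(1).$$
Next put $\phi(z)=\langle\Phi(z),g\rangle$, which lies in $[0,1]$. Apply \eqref{B} in the Hilbert space $\R$, to the constant function $1$ on $Y$ and to $\phi$. Using \eqref{E} again, we get
$$\|g\|^2=\E_{y\in Y}\langle G(y),g\rangle\le C\Big(\sum\kappa\varrho\,\phi\Big)^{1/2}+o(1).$$
Hence $\sum\kappa\varrho\,\phi\ge c\delta^8$ once $j$ is large in terms of $\delta$.

By \eqref{hensel}, $\varrho\le\sigma_W((d+1)^{|V|}+\rho)$, where $\rho=\prod_{\ell\in V}(d+1+\rho_\ell)-(d+1)^{|V|}$. The function $\rho$ is nonnegative, has period $m_V$, and has mean $O(1/w)$. By \eqref{mean}, $\sum\kappa\sigma_W\rho=o(1)$. Therefore
$$\sum\kappa\sigma_W\phi\ge2\eta$$
for some $\eta\in(0,1)$ that depends only on $\delta$ and $p$.

By \eqref{mean}, the part of $\kappa$ coming from $n\le\eta N$ contributes at most $\eta+o(1)$ to this sum. On $(\eta N,N]$ the polynomial $p$ is monotone, with gaps at least $c_\eta N^{d-1}$. Since $D\ge N^{d-1}$, the rest of $\kappa$ is bounded by $C_\eta N^{-d}\mathbf 1_{I_j}$. It follows that
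$$\eta-o(1)\le C'_\eta\sum\lambda_j\phi=C'_\eta\langle\lambda_jF(x),g\rangle\le C'_\eta\,\varepsilon,$$
because $x\in E$. This is false for $\varepsilon=\eta/(2C'_\eta)$ and large $j$.
\end{proof}

\noindent{\bfseries Proof of Theorem \ref{t3}.}
For $0\le i\le k$ put
$$B_{j,i}=\Box(\lambda_j^1,\dots,\lambda_j^i,\nu_j^{i+1},\dots,\nu_j^k).$$
By Lemma \ref{per}, $B_{j,k}\to0$ a.e.\ as $j\to\infty$. Let $1\le i\le k$ and $\delta\in(0,1)$. By Lemmas \ref{box} and \ref{dom}, there is $\varepsilon>0$ such that
$$\sum_j\mu\{B_{j,i-1}\ge\delta^2,\ B_{j,i}\le\varepsilon^2\}<\infty.$$
By the Borel--Cantelli lemma, $B_{j,i}\to0$ a.e.\ implies $B_{j,i-1}\to0$ a.e. Thus $B_{j,0}\to0$ a.e.

For $N=2^j$, applying the Cauchy--Schwarz inequality once in each variable bounds the supremum in Theorem \ref{t3} by $B_{j,0}(x)^{1/2^k}$. For $2^{j-1}<N\le2^j$, absorb each factor $\mathbf 1_{n_i\le N}$ into a function $b_{i'}$ with $i'\ne i$. This gives the same bound multiplied by $2^k$. \qed

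\medskip
\noindent{\bfseries End of the proof of Theorem \ref{t1}.}
The case where $q_1$ and $q_2$ are linear is contained in Theorem \ref{t2}, whose proof does not use Theorem \ref{t1}. So let $T_3$ be ergodic, and let $g$ be the conditional expectation of $f_3$ on the Kronecker factor of $T_3$. Then $\hk{f_3-g}_2=0$, so by Theorem \ref{t3} we may replace $f_3$ by $g$. Choose finite linear combinations $g_l$ of eigenfunctions with $\|g-g_l\|_2\le2^{-l}$. By \eqref{max} and linearity, it is enough to treat the case $f_3\circ T_3=e(\theta)f_3$. Then \eqref{three} equals
$$f_3(x)\cdot\E_{n\in[N]}f_1(T_1^{q_1(n)}x)e(\theta p_1(n))\cdot\E_{m\in[N]}f_2(T_2^{q_2(m)}x)e(\theta p_2(m)).$$
Each factor converges a.e. This is (F2) for the function $f_i(x)e(t)$ and the commuting maps $(x,t)\mapsto(T_ix,t)$ and $(x,t)\mapsto(x,t+\theta)$. \qed

\section{Proof of Theorem 2}

An \emph{$s$-step nilsequence} is a uniform limit of sequences $\varphi(a^uz)$, where $a$ is a translation of an $s$-step nilmanifold $Z$, $z\in Z$, and $\varphi$ is continuous. We use three more known facts.

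\begin{enumerate}
\item[(F4)] (\cite[Proposition 3.1]{CFH}, based on \cite{HK}.) Given $s\ge1$, $\varepsilon>0$ and $|f|\le1$, we can write $f=f^{\rm st}+f^{\rm un}+f^{\rm er}$, with each term bounded by $2$, so that $\hk{f^{\rm un}}_{s+1}=0$, $\|f^{\rm er}\|_2\le\varepsilon$, and $u\mapsto f^{\rm st}(T^ux)$ is an $s$-step nilsequence for a.e.\ $x$. Ergodicity is not required.
\item[(F5)] (\cite{L}.) If the $\psi_i$ are finitely many nilsequences and the $P_i$ are polynomials on $\Z^k$, then $\E_{n\in[N]^k}\prod_i\psi_i(P_i(n))$ converges.
\item[(F6)] (\cite[Theorem 1.2]{HKM}.) In a minimal $s$-step nilsystem $(Z,a)$, consider the closure of the set of cubes $(a^{\omega\cdot t}y)_{\omega\in\{0,1\}^{s+1}}$, with $y\in Z$ and $t\in\Z^{s+1}$. On this compact set the last vertex is determined by the others, and so is a continuous function of them.
\end{enumerate}

Let $\cA_r$ be the uniform closure of the linear span of the products $c_1\cdots c_r$, where each $c_l$ is a bounded function of $(n,h)\in\Z^k\times\Z^r$ that does not depend on $h_l$. This is an algebra. Write $n\oplus h=(n_1+h_1+\dots+h_r,n_2,\dots,n_k)$.

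\begin{lemma}\label{absorb}
Let $\psi$ be an $s$-step nilsequence, let $P$ be a polynomial on $\Z^k$ of degree at most $d$, and let $r>sd$. Then $\psi(P(n\oplus h))$ belongs to $\cA_r$.
\end{lemma}

\begin{proof}
We may assume that $\psi(u)=\varphi(a^uz)$. Passing to the orbit closure of $z$, we may also assume that the nilsystem is minimal. Expand $P(n\oplus h)=t_1+\dots+t_m$ into monomials. Each of them involves at most $d$ of the variables $h_l$. For $\Lambda\subset[m]$ put $z_\Lambda=a^{\sum_{i\in\Lambda}t_i}z$. We show by induction on $|\Lambda|$ that $\varphi(z_\Lambda)\in\cA_r$ for every continuous $\varphi$.

If $|\Lambda|\le s$, then $z_\Lambda$ does not depend on some $h_l$, and we are done. Otherwise choose $s+1$ elements of $\Lambda$ and apply (F6) to the corresponding $t_i$. It shows that $\varphi(z_\Lambda)$ is a continuous function, on a compact set, of points $z_{\Lambda'}$ with $\Lambda'\subsetneq\Lambda$. The Stone--Weierstrass theorem and the induction hypothesis complete the proof.
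\end{proof}

\begin{lemma}\label{twist}
Let $J$ satisfy condition {\rm(a)}, let $r=sd+1$ with $s,d\ge1$, and let $f$ be bounded with $\hk f_{|J|+r}=0$. For a.e.\ $x$ the following holds. Let $\Psi(n)$ be a finite product of terms $\psi(P(n))$, with $\psi$ an $s$-step nilsequence and $\deg P\le d$. For $i\in J$, let $b_i$ be a bounded function on $\Z^k$ that does not depend on $n_i$. Then
$$\lim_{N\to\infty}\E_{n\in[N]^k}\ \Psi(n)\prod_{i\in J}b_i(n)\ f(T^{P_J(n)}x)=0.$$
\end{lemma}

\begin{proof}
Relabel the variables so that $1\in J$ and $p_{J,1}$ is linear, with leading coefficient $\gamma$. Then
$$P_J(n\oplus h)=P_J(n)+\gamma h_1+\dots+\gamma h_r.$$
Let $x$ satisfy the conclusion of Theorem \ref{t3} for these $|J|+r$ polynomials.

Fix a small $\eta>0$. Replace $n$ by $n\oplus h$ and average over $h\in[\lfloor\eta N\rfloor]^r$. This changes the average by $O(\eta)$. By Lemma \ref{absorb}, with another error $O(\eta)$ we may replace $\Psi(n\oplus h)$ by a finite sum, independent of $N$, of products $c_1\cdots c_r$.

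Consider one such product, and freeze the variables $n_i$ with $i\notin J$. The factor $c_l$ does not depend on $h_l$. The factor $b_i(n\oplus h)$ does not depend on $n_i$. The indicator of $h\in[\lfloor\eta N\rfloor]^r$ does not depend on $n_1$. So the contribution of this product is at most a constant, independent of $N$ and of the frozen variables, times the supremum in Theorem \ref{t3}. It therefore tends to $0$. Now let $\eta\to0$.
\end{proof}

\noindent{\bfseries End of the proof of Theorem \ref{t2}.}
Assume that $|f_J|\le1$, and let $d$ bound all the degrees. Define by downward induction
$$s_J=|J|+d\max\{s_{J'}:\ J'\in\cJ,\ J'\supsetneq J\},$$
with $\max\emptyset=0$. Let $\cJ_0$ be the set of singletons in $\cJ$ that satisfy (b). For $J\in\cJ\setminus\cJ_0$ and $l\in\N$, write
$$f_J=f^{\rm st}_{J,l}+f^{\rm un}_{J,l}+f^{\rm er}_{J,l}$$
as in (F4), for the transformation $T_J$, with step $s_J$ and $\varepsilon=2^{-l}$. When $T_J$ is weakly mixing we take $f^{\rm st}_{J,l}=\int f_J\,d\mu$ and $f^{\rm er}_{J,l}=0$, which is allowed by (F1).

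Let $a_N(x)$ denote the average \eqref{cube}. Let $a_{N,l}(x)$ be the average obtained by replacing $f_J$ with $f^{\rm st}_{J,l}$ for every $J\in\cJ\setminus\cJ_0$. We make these replacements one at a time, in order of decreasing $|J|$. The replacement at $J$ changes the average by one term containing $f^{\rm un}_{J,l}$ and one term containing $f^{\rm er}_{J,l}$.

In the first term, the factors indexed by $J'\supsetneq J$ have already been replaced, so they are nilsequences evaluated at polynomials. Every other factor $J'\neq J$ omits some variable $n_i$ with $i\in J$, and can be included in a function $b_i$. If $J$ satisfies (b), then $|J|\ge2$ and the factors indexed by $J'\supsetneq J$ are constants. The term then tends to $0$ a.e.\ by Theorem \ref{t3}. Otherwise $J$ satisfies (a), and the term tends to $0$ a.e.\ by Lemma \ref{twist} and the choice of $s_J$.

The second term is bounded by
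$$2^{|\cJ|}\sup_N\E_{n\in[N]^k}|f^{\rm er}_{J,l}|(T_J^{P_J(n)}x).$$
By \eqref{max} we conclude that
\begin{equation}\label{approx}
\lim_{l\to\infty}\limsup_{N\to\infty}|a_N(x)-a_{N,l}(x)|=0\quad\text{a.e.}
\end{equation}

If $\{i\}\in\cJ_0$, then in $a_{N,l}$ the variable $n_i$ occurs only in the factor indexed by $\{i\}$. So $a_{N,l}$ is a product of one-variable polynomial ergodic averages, which converge a.e.\ by (F2), and of an average which converges by (F5). By \eqref{approx}, $a_N(x)$ is a Cauchy sequence for a.e.\ $x$.

It remains to remove invertibility. Each null set discarded above depends on only one of the pairs $(T_J,f_J)$. So there are sets $X_J$ of full measure such that convergence holds when the factor indexed by $J$ is evaluated along the orbit of any point $x_J\in X_J$. Suppose now that the $T_J$ are not invertible and the exponents are nonnegative. Extend each stationary process $(f_J\circ T_J^u)_{u\ge0}$ to a two-sided one; this preserves weak mixing. Apply the result to the corresponding shifts, realized on their product space. For a.e.\ $x$ and every $J$, the sequence $(f_J(T_J^ux))_{u\ge0}$ is the right half of a two-sided sequence in the corresponding set of full measure. Convergence follows. \qed

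\section{Proof of the Corollaries}

\subsection{Corollary 1}
The set where \eqref{three} converges is measurable. By Theorem \ref{t1} it has full measure for almost every ergodic component of $\mu$, and hence for $\mu$.

\subsection{Corollary 2}
Every $J$ satisfies (b). In the proof of Theorem \ref{t2}, each $f_J$ with $|J|\ge2$ is replaced by its integral. What remains is a product of averages $\E_{n\in[N]}f_J(T_J^{p(n)}x)$ with $p$ nonconstant. Since $T_J$ is weakly mixing, the spectral theorem and Weyl's equidistribution theorem identify the limit of such an average as $\int f_J\,d\mu$.

\subsection{Corollary 3}
By (F1), the function $f=\mathbf 1_A-\mu(A)$ satisfies $\hk f_2=0$. Apply Theorem \ref{t3} with $b_1(n,m)=\mathbf 1_V(m)$ and $b_2(n,m)=\mathbf 1_U(n)$.

\end{document}
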